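\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{On the Cauchy problem for integro-differential operators in H\"older
classes: a proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mikulevicius and Pragarauskas on the
unique solvability in H\"older--Zygmund classes of parabolic
integro-differential equations of order $\alpha\in(0,2)$, whose kernel is
H\"older in $x$, measurable in the jump variable and possibly degenerate. The
Schauder estimate is obtained, directly for variable coefficients, from the
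maximum principle applied to the fourth difference of the solution. No Fourier
analysis, heat kernel estimates or partition of unity are used.

MSC classes: 45K05, 35B65, 35B50
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=Lu-\lambda u+f\quad\text{in }H=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where $\lambda\ge0$ and $L=A+B$ has order $\alpha\in(0,2)$. The principal part is
\begin{equation}\label{A}
Au(t,x)=\int\big[u(t,x+y)-u(t,x)-\chi_\alpha(y)(\nabla u(t,x),y)\big]
m(t,x,y)\frac{dy}{|y|^{d+\alpha}},
\end{equation}
with $\chi_\alpha(y)=1_{\alpha>1}+1_{\alpha=1}1_{|y|\le1}$. The operator $B$
contains a drift, a zero order term and jumps of lower order whose sizes depend
on $x$.

In \cite{MP92} and \cite{AK}, the problem was solved for $m$ smooth in $y$. In
\cite{Bass} and \cite{DK}, elliptic equations were studied with $m$ measurable
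in $y$ and bounded away from zero. Mikulevicius and Pragarauskas \cite{MP}
allowed any bounded $m$ that is $\beta$-H\"older in $x$, $0<\beta\le1$, and
dominates a smooth homogeneous density $m_0$, which may vanish in many
directions. They proved that (\ref{eq}) is uniquely solvable in
$C^{\alpha+\beta}$ for $f\in C^\beta$, and deduced uniqueness for the
martingale problem. Their proof starts from earlier estimates for smooth
kernels. It reaches measurable kernels by the It\^o--Wentzell formula and
variable coefficients by a partition of unity.

Shorter routes to such estimates were later found through Littlewood--Paley
theory. In \cite{HWZ}, the dyadic blocks of $u$ are estimated by heat kernel
bounds. In \cite{LZ}, \cite{CHZ} and \cite{LiZ}, the works closest to this
note, a maximum principle is applied to each block and the variable
coefficients produce a commutator. These three papers rest on a frequency
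localized maximum principle that goes back to \cite{WZ}; in \cite{LZ} and
\cite{LiZ} it is proved by compactness and the analyticity of band-limited
functions. They reach kernels and drifts not considered here, but their
theorems assume $\beta<1$ and do not include the jump part of $B$.

We prove the whole theorem of \cite{MP}, keeping the scheme of a maximum
principle and a commutator but discarding the frequency decomposition. Let
$\delta_hu(x)=u(x+h)-u(x)$. The function $v=\delta_h^4u$ solves (\ref{eq}) with
an input of size $|h|^\beta$. At a maximum point of $v$ every jump contributes
to $Av$ with the same sign, so we may keep only the jumps of length about
$r=N|h|$. They damp $v$ at the rate $r^{-\alpha}$, up to an average of $v$ at
scale $r$. One summation by parts bounds this average by
$CN^{-1}\sup|\delta_h^3u|$. Thus, apart from lower order terms,
\[
\sup|\delta_h^4u|\le\frac CN\sup|\delta_h^3u|
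+CN^\alpha|h|^{\alpha+\beta}|f|_\beta .
\]
Third and fourth differences define equivalent norms in $C^{\alpha+\beta}$, so
the first term on the right is absorbed when $N$ is large. Integer values of
$\beta$ and $\alpha+\beta$ need no separate argument.

Summation by parts at a maximum point is the device of Constantin and Vicol
\cite{CV}. It was applied there and in \cite{CTV} to gradients and first
differences of solutions of the quasi-geostrophic equation. For second order
equations, Brandt \cite{Br} derived Schauder estimates from the maximum
principle for differences, and a large ratio of two scales is used in Safonov's
proof (see \cite{Kr}). The observation added here is that the device of
\cite{CV}, applied to one difference more than the norm requires, gives the
sharp estimate. We quote only the description of H\"older--Zygmund classes by
differences and, to start the continuation by parameter, the existence of the
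symmetric stable process together with It\^o's formula.

Section 2 contains the assumptions and the theorem, and Section 3 the estimates
of the operator $L$. The a priori estimate is derived in Section 4, and the
proof is completed in Section 5.

\section{Notation and main results}

Derivatives and differences act on $x$, and $|u|_0=\sup|u|$. For
$\gamma=n+\theta$ with an integer $n\ge0$ and $\theta\in(0,1]$, put
\[
|u|_\gamma=\sum_{|j|\le n}|D^ju|_0+
\max_{|j|=n}\sup_{h\ne0}|h|^{-\theta}|\delta_h^iD^ju|_0,
\]
where $i=1$ if $\theta<1$ and $i=2$ if $\theta=1$. The measurable functions on
$H$ or $\R^d$ for which this norm is finite form the Banach spaces
$C^\gamma(H)$ and $C^\gamma(\R^d)$. The operator (\ref{A}) with $m=1$ is
denoted by $\partial^\alpha$.

Fix $\alpha\in(0,2)$, $\beta\in(0,1]$ and $K,\eta>0$. Let $(U,\mathcal U,\pi)$
be a $\sigma$-finite measure space and let $U_1\in\mathcal U$. The coefficients
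$m(t,x,y)$, $l(t,x)$, $\rho(t,x,\upsilon)$ (real) and $b(t,x)$,
$c(t,x,\upsilon)$ (in $\R^d$) are measurable. We set
\begin{gather*}
J_cu(x)=u(x+c)-u(x)-1_{\alpha>1}1_{U_1}(\upsilon)(\nabla u(x),c),\\
Qu=\int_UJ_{c(t,x,\upsilon)}u\;\rho(t,x,\upsilon)\,\pi(d\upsilon)+lu,\qquad
Bu=1_{\alpha\ge1}(b,\nabla u)+Qu .
\end{gather*}
It is convenient to regroup $L=A+B$ as
\[
L=P+Q,\qquad Pu=Au+1_{\alpha\ge1}(b,\nabla u).
\]
The following conditions are required for all values of the free variables.

\medskip\noindent\textbf{Assumption A$_0$.} The function $m_0(t,y)\ge0$ is
homogeneous of degree zero and differentiable in $y\ne0$. Also,
$m_0+|\nabla_ym_0|\le K$ for $|y|=1$, and
$\int_{S^{d-1}}m_0(t,w)\,dw\ge\eta$.

\medskip\noindent\textbf{Assumption A.} (i) $|m(\cdot,y)|_\beta\le K$ and
$m(t,x,y)\ge m_0(t,y)$.

(ii) If $\alpha=1$, then $\int_{r<|y|\le1}y\,m(t,x,y)|y|^{-d-1}dy=0$ for
$0<r<1$.

\medskip\noindent\textbf{Assumption B1.} (i)
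$\int_{U_1}|c|^\alpha d\pi+\int_{U_1^c}(|c|^{\alpha\wedge1}\wedge1)\,d\pi\le K$.

(ii) $\omega(\theta):=\sup_{t,x}\int_{|c|\le\theta}|c|^\alpha d\pi\to0$ as
$\theta\to0$.

\medskip\noindent\textbf{Assumption B2.} (i) $|b|_\beta+|l|_\beta\le K$ and
$|\rho(\cdot,\upsilon)|_\beta\le K$.

(ii) If $\alpha\ge1$, then
\[
\int_{U_1}|\delta_hc|^\alpha d\pi\le K|h|^{\alpha\beta},\qquad
\int_{U_1^c}(|\delta_hc|\wedge1)\,d\pi\le K|h|^\beta .
\]
In this case we put $q=1$.

(iii) If $\alpha<1$, there is $\beta'$ with
$\beta\le\alpha+\beta'<\alpha+\beta$ such that, for
$q=(\alpha+\beta')\wedge1$,
\[
\int_{U_1}|\delta_hc|^qd\pi\le K|h|^\beta,\qquad
\int_{U_1^c}(|\delta_hc|^q\wedge1)\,d\pi\le K|h|^\beta .
\]

\begin{definition}
A function $u\in C^{\alpha+\beta}(H)$ solves (\ref{eq}) if
$u(t,x)=\int_0^t(Lu-\lambda u+f)(s,x)\,ds$ at every point of $H$.
\end{definition}

\begin{theorem}\label{main}
Suppose that Assumptions A$_0$, A, B1 and B2 hold. For every $\lambda\ge0$ and
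$f\in C^\beta(H)$, problem (\ref{eq}) has exactly one solution
$u\in C^{\alpha+\beta}(H)$. It satisfies
\begin{gather}
|u|_{\alpha+\beta}+\lambda|u|_\beta\le C|f|_\beta,\label{est}\\
|u(t,\cdot)-u(s,\cdot)|_{\alpha/2+\beta}\le C(t-s)^{1/2}|f|_\beta,
\qquad0\le s\le t\le T,\label{time}
\end{gather}
where $C=C(\alpha,\beta,d,K,\eta,q,\omega,T)$.
\end{theorem}

\begin{remark}
\emph{This contains Theorem 4 of \cite{MP}. The hypotheses are the same, with
the unnamed constants of B2 included in $K$, except that our A$_0$ is weaker.
In \cite{MP}, $m_0$ has $[d/2]+1$ derivatives, is centered if $\alpha=1$, and
satisfies $\int_{S^{d-1}}|(w,\xi)|^\alpha m_0\,dw\ge\eta$ for $|\xi|=1$.}

\emph{The list of arguments of $C$ printed in \cite{MP} leaves out $T$ and the
data of B1(ii) and B2, which enter the proof there as well. The dependence on
$T$ and $\omega$ cannot be avoided. Take $d=1$, $m=1$, $b=l=\lambda=0$,
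$U=U_1=\{-1,1\}$, $c=\theta\upsilon$, $\pi(\{\pm1\})=\theta^{-\alpha}$ and
$f=\cos(x/\theta)$, $0<\theta<1$. For a negative constant $\rho$ depending only
on $\alpha$ we have $Lf=\theta^{-\alpha}f$, so that
$u=\theta^\alpha(e^{t\theta^{-\alpha}}-1)f$, while $K$ does not depend on
$\theta$.}
\end{remark}

Below, $C$ stands for constants depending on the data listed in Theorem
\ref{main} and on the exponents of the norms involved. A subscript shows any
further dependence.

\section{Auxiliary results}

We recall the standard description of $C^\gamma$ by differences.

\begin{lemma}[{\cite[2.5.7, 2.5.12]{Tr}}]\label{diff}
Let $k$ be an integer and $0<\gamma<k$. A bounded function $v$ belongs to
$C^\gamma(\R^d)$ if and only if
\[
|v|_0+\sup_{0<|h|\le1}|h|^{-\gamma}|\delta_h^kv|_0
\]
is finite, and this expression is a norm equivalent to $|v|_\gamma$.
\end{lemma}

That $k$ is immaterial is Marchaud's inequality, which is pointwise and
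elementary. For instance, with $\tau_h=1+\delta_h$, the orders three and four
are compared by the identity
$8\delta_h^3=\delta_{2h}^3-(\tau_h^2+4\tau_h+7)\delta_h^4$.

Write $\|v\|_p=|v|_p$ for $p\ne1$, and $\|v\|_1=|v|_0+|\nabla v|_0$, so that
always $|v|_p\le2\|v\|_p$. By Taylor's formula,
\begin{equation}\label{taylor}
\begin{aligned}
|v(x+y)-v(x)|&\le2\|v\|_p(|y|^p\wedge1),&&0<p\le1,\\
|v(x+y)-v(x)-(\nabla v(x),y)|&\le C\|v\|_p|y|^p,&&1<p<2 .
\end{aligned}
\end{equation}
For $0\le p<\gamma<3$ and $\varepsilon>0$ we have the usual interpolation
inequalities
\begin{equation}\label{int}
\|v\|_p\le C|v|_0^{1-p/\gamma}|v|_\gamma^{p/\gamma}
\le\varepsilon|v|_\gamma+C_\varepsilon|v|_0 .
\end{equation}
For $p\ne1$ they follow from Lemma \ref{diff}, since
$|\delta_h^3v|_0\le C\min(|v|_0,|h|^\gamma|v|_\gamma)$. The case $p=1$ reduces
to this one by the bound $|\nabla v|_0\le2r^{-1}|v|_0+Cr^{p'-1}|v|_{p'}$, valid
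for $r>0$ and $1<p'<\gamma\wedge2$. Applying (\ref{int}) to $\delta_h^ku$ gives
\begin{equation}\label{scale}
\|\delta_h^ku\|_p\le C|h|^{\gamma-p}|u|_\gamma,\qquad
k=3,4,\quad0\le p<\gamma<3,\quad0<|h|\le1 .
\end{equation}

In the rest of this section $t$ is fixed and omitted. Consider the linear space
of quadruples $a=(m(y),b,\rho(\upsilon),l)$ that are bounded, measurable,
independent of $x$, and satisfy A(ii). No sign condition is imposed. Let
$\|a\|$ be the sum of the sup norms of the components. Denote by $L^{a,z}$ and
$Q^{a,z}$ the operators $L$ and $Q$ with coefficients $a$ and jump sizes
$c(z,\upsilon)$. They are linear in $a$ and commute with translations. If
$a(x)$ is the quadruple of the given coefficients at $x$, then
$Lu(x)=L^{a(x),x}u(x)$.

\begin{lemma}\label{frozen}
For $\varepsilon>0$ and $0<\sigma\le1$,
\begin{align}
|Q^{a,z}v|_0&\le\|a\|\big(\varepsilon\|v\|_\alpha+C_\varepsilon|v|_0\big),
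\label{Q}\\
|L^{a,z}u|_\sigma&\le C\|a\|\,|u|_{\alpha+\sigma}.\label{L}
\end{align}
\end{lemma}

\begin{proof}
Let $\|a\|=1$ and $0<\theta<1$. Consider the set where $|c|\le\theta$,
intersected with $U_1$ if $\alpha>1$. There
$|J_cv|\le C\|v\|_\alpha|c|^\alpha$ by (\ref{taylor}), so this set contributes
at most $C\omega(\theta)\|v\|_\alpha$ to $Q^{a,z}v$. If $\alpha\le1$, the
remaining set has measure at most $K\theta^{-\alpha}$ and contributes at most
$C_\theta|v|_0$. If $\alpha>1$, then on the remaining set $|J_cv|$ is bounded
by $2\|v\|_1\theta^{1-\alpha}|c|^\alpha$ in $U_1$ and by
$2\|v\|_1(|c|\wedge1)$ in $U_1^c$. Its contribution is then at most
$C_\theta\|v\|_1$. Choosing $\theta$ small, and using (\ref{int}) for
$\|v\|_1$ when $\alpha>1$, we get (\ref{Q}).

Take $p\in(\alpha,\alpha+\sigma)$ with $p<1$ if $\alpha<1$, and $p<2$
otherwise. Split the integral (\ref{A}) at $|y|=r\le1$. If $\alpha=1$,
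condition A(ii) allows us to replace $\chi_\alpha$ by $1_{|y|\le r}$. By
(\ref{taylor}) and (\ref{Q}),
\[
|L^{a,z}v|_0\le C\big(r^{p-\alpha}\|v\|_p+r^{-\alpha}|v|_0
+1_{\alpha\ge1}r^{1-\alpha}\|v\|_1+\|v\|_\alpha\big).
\]
For $v=u$ and $r=1$ this gives $|L^{a,z}u|_0\le C|u|_{\alpha+\sigma}$. For
$v=\delta_h^3u$ and $r=|h|$, each term on the right is at most
$C|h|^\sigma|u|_{\alpha+\sigma}$ by (\ref{scale}). Since
$L^{a,z}\delta_h^3u=\delta_h^3L^{a,z}u$, Lemma \ref{diff} yields (\ref{L}).
\end{proof}

From now on $\sigma\in(0,\beta)$ is fixed so that $q<\alpha+\sigma$. This is
possible because $q<\alpha+\beta$.

\begin{lemma}\label{comm}
For $u\in C^{\alpha+\beta}(\R^d)$ and $0<|h|\le1$,
\begin{equation}\label{com}
|\delta_h^4Lu-L\delta_h^4u|_0\le C|h|^\beta|u|_{\alpha+\sigma}.
\end{equation}
Moreover, $|Lu|_\beta\le C|u|_{\alpha+\beta}$.
\end{lemma}

\begin{proof}
We first vary the jump sizes. Put $c=c(z,\upsilon)$ and $c'=c(z',\upsilon)$.
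If $\alpha\le1$ or $\upsilon\notin U_1$, then
$|J_cu-J_{c'}u|\le2\|u\|_q(|c-c'|^q\wedge1)$. Otherwise
\begin{align*}
|J_cu(x)-J_{c'}u(x)|
&=\Big|\int_0^1\big(\nabla u(x+c'+\theta(c-c'))-\nabla u(x),\,c-c'\big)
d\theta\Big|\\
&\le C|u|_\alpha(|c|+|c'|)^{\alpha-1}|c-c'| .
\end{align*}
We integrate these bounds using B2, and in the second case also H\"older's
inequality and B1(i). The result is
\begin{equation}\label{jump}
|L^{a,z}u-L^{a,z'}u|_0\le C\|a\|\,|z-z'|^\beta|u|_{\alpha+\sigma}.
\end{equation}

Now fix $x$ and put $x_j=x+jh$, $a_j=a(x_j)$ and $e_j=(-1)^j\binom4j$ for
$0\le j\le4$. Since $\sum e_j=0$,
\begin{align*}
(\delta_h^4Lu-L\delta_h^4u)(x)
&=\sum_je_j\big[L^{a_j,x_j}u(x_j)-L^{a_0,x}u(x_j)\big]\\
&=\sum_je_j\big[L^{a_j,x_j}u(x_j)-L^{a_j,x}u(x_j)\big]\\
&\quad+\sum_je_j\big[L^{a_j-a_0,x}u(x_j)-L^{a_j-a_0,x}u(x)\big]
+L^{\delta_h^4a(x),x}u(x).
\end{align*}
Each of the three terms is at most $C|h|^\beta|u|_{\alpha+\sigma}$. For the
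first this is (\ref{jump}). For the second, (\ref{L}) gives a factor
$|h|^\sigma$, and $\|a_j-a_0\|\le C|h|^{\beta-\sigma}$ because
$C^\beta\subset C^{\beta-\sigma}$ and $\beta-\sigma<1$. For the third, use
(\ref{L}) and $\|\delta_h^4a(x)\|\le C|h|^\beta$. This proves (\ref{com}).

Finally, $L\delta_h^4u(x)$ is the value of $\delta_h^4L^{a,z}u(x)$ for
$a=a(x)$, $z=x$. By (\ref{L}) with exponent $\beta$, it is bounded by
$C|h|^\beta|u|_{\alpha+\beta}$, and $|Lu|_0\le C|u|_{\alpha+\beta}$. The last
assertion now follows from (\ref{com}) and Lemma \ref{diff}.
\end{proof}

For $u\in C^{\alpha+\beta}(H)$ the function $Lu$ is measurable by Fubini's
theorem. Hence $L$ is bounded from $C^{\alpha+\beta}(H)$ to $C^\beta(H)$.

\section{Maximum principle and a priori estimate}

The lower bound on $m$ is used only in the next lemma. The drift, which for
$\alpha=1$ has the same order as $A$, disappears at a maximum point.

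\begin{lemma}\label{mp}
Let $g$ be bounded and measurable, and let $v\in C^{\alpha+\beta}(H)$ satisfy
$v(t,x)=\int_0^t(Pv-\lambda v+g)(s,x)\,ds$ on $H$. Then
\begin{equation}\label{mp1}
\lambda|v|_0\le|g|_0 .
\end{equation}
If, in addition, $v=\delta_hw$ with a bounded measurable $w$, then for every
$r>0$
\begin{equation}\label{mp2}
(\lambda+\kappa r^{-\alpha})|v|_0\le|g|_0+C|h|\,r^{-1-\alpha}|w|_0,
\end{equation}
where $\kappa=\kappa(d,\eta)>0$.
\end{lemma}

\begin{proof}
Let $k_s$, $s\in[0,T]$, be integrable functions such that
\[
0\le k_s(y)\le m_0(s,y)|y|^{-d-\alpha},\qquad\int k_s\,dy\ge\mu\ge0 .
\]
We claim that
\begin{equation}\label{claim}
(\lambda+\mu)|v|_0\le|g|_0+S,\qquad
S:=\sup_{s,t,x}\Big|\int v(t,x+y)k_s(y)\,dy\Big| .
\end{equation}

After a change of sign we may assume that $V:=|v|_0=\sup v>0$. The function
$v$ is Lipschitz in $t$, uniformly in $x$. By (\ref{int}), the map
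$t\mapsto v(t,\cdot)$ is therefore continuous in $C^{\alpha+\sigma}(\R^d)$. Fix
$\zeta\in C_0^\infty(\R^d)$ with $0\le\zeta\le1=\zeta(0)$. Given
$\varepsilon\in(0,V)$, choose $(t_1,x_1)$ with $v(t_1,x_1)>V-\varepsilon$, and
set $\tilde v=v+\varepsilon\zeta(\cdot-x_1)$. Then $\sup\tilde v>V$, whereas
$\tilde v\le V$ for $t=0$ and outside a compact set. So $\tilde v$ attains its
maximum at a point $(t_0,x_0)$ with $t_0>0$, and $v(t_0,x_0)>V-\varepsilon$.

Let $P_s$ be the operator $P$ with its coefficients taken at time $s$. In
$P_s\tilde v(t_0,\cdot)(x_0)$ the gradient terms vanish and the integrand is
nonpositive. Hence, for every $s$,
\[
P_s\tilde v(t_0,\cdot)(x_0)
\le\int\big[\tilde v(t_0,x_0+y)-\tilde v(t_0,x_0)\big]k_s(y)\,dy
\le S-\mu(V-\varepsilon).
\]
By (\ref{L}), replacing $\tilde v(t_0,\cdot)$ by $v(s,\cdot)$ changes the left
side by at most $C\varepsilon+C|v(s,\cdot)-v(t_0,\cdot)|_{\alpha+\sigma}$.
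Thus, as $\tau\downarrow0$,
\begin{align*}
0\le\frac{v(t_0,x_0)-v(t_0-\tau,x_0)}\tau
&=\frac1\tau\int_{t_0-\tau}^{t_0}(Pv-\lambda v+g)(s,x_0)\,ds\\
&\le S-(\lambda+\mu)(V-\varepsilon)+|g|_0+C\varepsilon+o(1).
\end{align*}
Letting $\tau\to0$ and then $\varepsilon\to0$, we obtain (\ref{claim}).

The choice $k_s=0$ gives (\ref{mp1}). For (\ref{mp2}), fix a smooth radial
function $\varphi\not\equiv0$ supported in $\{1/2<|y|<1\}$, with
$0\le\varphi\le1$, and take
\[
k_s(y)=r^{-d-\alpha}m_0(s,y)\varphi(y/r).
\]
By Assumption A$_0$ and scaling, $\int k_s\,dy\ge\kappa r^{-\alpha}$ and
$\int|\nabla k_s|\,dy\le Cr^{-1-\alpha}$. Moving the difference from $w$ to
$k_s$, we find
\[
\Big|\int\delta_hw(t,x+y)k_s(y)\,dy\Big|
=\Big|\int w(t,x+y)\,\delta_{-h}k_s(y)\,dy\Big|
\le C|h|\,r^{-1-\alpha}|w|_0 .
\]
So (\ref{mp2}) follows from (\ref{claim}).
\end{proof}

\begin{proposition}\label{apriori}
If $f\in C^\beta(H)$, then every solution $u\in C^{\alpha+\beta}(H)$ of
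(\ref{eq}) satisfies (\ref{est}).
\end{proposition}

\begin{proof}
Put $F=|f|_\beta+|u|_0$. For $0<|h|\le1$, the function $v=\delta_h^4u$
satisfies the equation of Lemma \ref{mp} with
\[
g=\delta_h^4f+Qv+(\delta_h^4Lu-L\delta_h^4u).
\]
By (\ref{Q}), (\ref{scale}) and (\ref{com}), and then by (\ref{int}), for each
$\varepsilon>0$
\begin{align*}
|g|_0&\le C|h|^\beta\big(|f|_\beta+\varepsilon|u|_{\alpha+\beta}
+C_\varepsilon|u|_\beta+|u|_{\alpha+\sigma}\big)\\
&\le C|h|^\beta\big(\varepsilon|u|_{\alpha+\beta}+C_\varepsilon F\big).
\end{align*}
Also $v=\delta_hw$, where $w=\delta_h^3u$ and
$|w|_0\le C|h|^{\alpha+\beta}|u|_{\alpha+\beta}$. Let $N\ge1$. Inequality
(\ref{mp2}) with $r=N|h|$ and $\varepsilon=N^{-1-\alpha}$ reads
\[
\big(\lambda+\kappa N^{-\alpha}|h|^{-\alpha}\big)|\delta_h^4u|_0
\le|h|^\beta\big(CN^{-1-\alpha}|u|_{\alpha+\beta}+C_NF\big).
\]
Multiplying by $N^\alpha|h|^{-\beta}$, we get
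\begin{equation}\label{key}
\big(\lambda|h|^{-\beta}+\kappa|h|^{-\alpha-\beta}\big)|\delta_h^4u|_0
\le CN^{-1}|u|_{\alpha+\beta}+C_NF .
\end{equation}
By (\ref{mp1}) and (\ref{Q}), $\lambda|u|_0\le|f+Qu|_0$ is also bounded by the
right side of (\ref{key}). So Lemma \ref{diff} with $k=4$ gives
\[
|u|_{\alpha+\beta}+\lambda|u|_\beta\le C_1N^{-1}|u|_{\alpha+\beta}+C_NF,
\]
where $C_1\ge1$ does not depend on $N$. Taking $N=2C_1$, we arrive at
\[
|u|_{\alpha+\beta}+\lambda|u|_\beta\le C_2(|f|_\beta+|u|_0).
\]
Since $|u|_0\le|u|_\beta$, this proves (\ref{est}) for
$\lambda\ge\lambda_0:=2C_2$. For arbitrary $\lambda\ge0$, apply this case to
$e^{-\lambda_0t}u$, which solves (\ref{eq}) with $\lambda+\lambda_0$ and
$e^{-\lambda_0t}f$ in place of $\lambda$ and $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Uniqueness and estimates.} Proposition \ref{apriori} gives (\ref{est})
and uniqueness. By (\ref{est}) and Lemma \ref{comm},
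$|Lu-\lambda u+f|_\beta\le C|f|_\beta$. Therefore
$\phi=u(t,\cdot)-u(s,\cdot)$ satisfies
\[
|\phi|_\beta\le C(t-s)|f|_\beta,\qquad|\phi|_{\alpha+\beta}\le C|f|_\beta .
\]
Lemma \ref{diff} with $k=3$ shows that
$|\phi|_{\alpha/2+\beta}\le C|\phi|_\beta^{1/2}|\phi|_{\alpha+\beta}^{1/2}$,
and (\ref{time}) follows.

\medskip\emph{Existence.} For $\tau\in[0,1]$ let
$L_\tau=\tau L+(1-\tau)\partial^\alpha$. This operator has the coefficients
$\tau m+1-\tau$, $\tau b$, $\tau\rho$, $\tau l$ and the same $c$ and $\pi$ as
$L$. With the minorant $\tau m_0+1-\tau$, it satisfies all the assumptions
uniformly in $\tau$. So (\ref{est}) holds for all $L_\tau$ with one constant.

First let $\tau=0$. Let $Z$ be the symmetric stable process with L\'evy measure
$|y|^{-d-\alpha}dy$, and put $T_t\phi(x)=\mathbf E\phi(x+Z_t)$. By It\^o's
formula (see \cite{Ap}),
$T_t\phi=\phi+\int_0^t\partial^\alpha T_s\phi\,ds$ for smooth $\phi$ bounded
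together with its derivatives. Let $f_n$ be mollifications of $f$ in $x$, so
that $|f_n|_\beta\le|f|_\beta$ and $|f_n-f|_0\to0$. The functions
\[
u_n(t,\cdot)=\int_0^te^{-\lambda(t-s)}T_{t-s}f_n(s,\cdot)\,ds
\]
have bounded $x$-derivatives of all orders. By Fubini's theorem they solve
(\ref{eq}) for $L_0$ and $f_n$. They converge uniformly to some $u$, because
$|u_n-u_k|_0\le T|f_n-f_k|_0$, and they are bounded in $C^{\alpha+\beta}(H)$ by
(\ref{est}). Hence $u\in C^{\alpha+\beta}(H)$ by Lemma \ref{diff}, and
$|u_n-u|_{\alpha+\sigma}\to0$ by (\ref{int}). In view of (\ref{L}) we may pass
to the limit in the equation, so $u$ solves (\ref{eq}) for $L_0$ and $f$.

Now suppose that the problem for $L_\tau$ has a solution $R_\tau f$ for every
$f\in C^\beta(H)$. By (\ref{est}) and Lemma \ref{comm}, there is $\tau_0>0$,
independent of $\tau$, such that for $|\tau'-\tau|\le\tau_0$ the map
\[
u\longmapsto R_\tau\big(f+(\tau'-\tau)(L-\partial^\alpha)u\big)
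\]
is a contraction of $C^{\alpha+\beta}(H)$. Its fixed point solves the problem
for $L_{\tau'}$. Finitely many such steps lead from $L_0$ to $L_1=L$.
\ \rule{0.5em}{0.5em}

\end{document}
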